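\documentclass[11pt]{amsart}

\title[Knot homotopy in subspaces of 3-manifolds]
{Knot homotopy in subspaces of 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{citingtheorem}{}

\newcommand{\Integer}{\mathbb{Z}}
\newcommand{\Rational}{\mathbb{Q}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Types}{\mathcal{K}}
\newcommand{\Spec}{\mathcal{S}}

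\begin{document}
\maketitle

\begin{abstract}
To a homotopy class of loops in a compact, connected 3-submanifold $M$ of a 3-manifold $N$ we associate the set of knot types of $N$ that the class realizes. We call the family of these sets the knot spectrum of $M$. We prove, for an arbitrary $N$, that two submanifolds have the same spectrum if and only if they are related by isotopies and by attaching and removing 2- and 3-handles. In particular, the spectrum is a complete isotopy invariant of submanifolds of $S^3$ with boundary-irreducible exterior. The characterization of unknotted submanifolds of $S^3$ by Koda and Ozawa is the case where one of the two submanifolds is $S^3$ itself. We also extend their characterization to all closed 3-manifolds, which answers a question of theirs. Finally, we show that an embedding of a compact, connected 3-manifold into $S^3$ is determined up to isotopy by the knot types of the images of its knots.
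\end{abstract}

\vspace{1em}

\begin{small}
\hspace{2em} \textbf{2020 Mathematics Subject Classification}:
57K10; 57K30, 57M07, 57Q35
\end{small}

\section*{Introduction}

A problem of Fox, recorded in \cite{Eil49}, asks to what extent a 3-manifold can be recognized from the knots it contains. Bing \cite{Bin58} recognized the 3-sphere as the only closed, connected 3-manifold in which each knot lies in a ball. Hass-Thompson \cite{HT89} and Kobayashi-Nishi \cite{KN94} detected the Heegaard genus in a similar way, and Nakamura \cite{Nak12} showed that a submanifold into which all knots can be isotoped has a re-embedding whose exterior consists of handlebodies. Myers \cite{Mye82} proved that a compact, orientable 3-manifold without boundary spheres is determined by the set of its knot groups.

Koda-Ozawa \cite{KO16} initiated a relative version of this program, in which the object to be recognized is the position of a submanifold $M$ in an ambient manifold $N$. In the terminology of Letscher \cite{Let12}, a knot in $M$ is {\it transient} if it is homotopic within $M$ to a knot that bounds a disk in $N$. When $N$ is closed, $M$ is called {\it unknotted} if each component of its exterior is a handlebody. The main theorem of \cite{KO16} states that a compact, connected, proper 3-submanifold of $S^3$ is unknotted exactly when all its knots are transient. It separates the unknotted submanifolds from the others, but does not distinguish any two knotted ones. Koda and Ozawa expected that extrinsic properties of knots would determine the isotopy class of $M$ in $S^3$, and asked for such properties \cite[Introduction and Problem 2]{KO16}. They also asked for a generalization of their theorem to an arbitrary $N$ \cite[Question 1]{KO16}. Their other question, on the size of the transient number, was answered by Eudave-Mu\~noz and Segura-Aguilar \cite{ES23}. We know of no earlier work on the two problems above, which are the subject of this paper.

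Let $N$ be a connected 3-manifold. It may be non-orientable, non-compact or reducible, and it may have boundary. By a {\it subspace} of $N$ we mean a compact, connected 3-submanifold of $\Int N$. For an oriented knot $K$ in a subspace $M$, put
\[
\Types_M(K)=\{\text{isotopy classes in $N$ of the knots homotopic to $K$ within $M$}\}.
\]
The {\it knot spectrum} of $M$ is the set
\[
\Spec(M)=\{\Types_M(K)\mid \text{$K$ is a knot in $M$}\}.
\]
Its members carry no labels, so we can compare the spectra of two subspaces that are not homeomorphic. We call two subspaces {\it handle equivalent} if one can be turned into the other by a finite sequence of isotopies, attachments of 2- or 3-handles inside $N$, and the inverse operations. Our main theorem identifies the information contained in the spectrum.

\begin{citingtheorem}[Theorem \ref{thm:main}]
Let $M$ and $M'$ be subspaces of a connected $3$-manifold $N$. Then $\Spec(M)=\Spec(M')$ if and only if $M$ and $M'$ are handle equivalent.
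\end{citingtheorem}

If we compress $\partial M$ to the outside as far as possible and fill in the complementary balls, we obtain a subspace that we call a {\it hull} of $M$. In $S^3$ the hull is unique up to isotopy, and the theorem takes the following form.

\begin{citingtheorem}[Corollary \ref{cor:sphere}]
Two subspaces of $S^3$ have the same knot spectrum if and only if their hulls are isotopic. In particular, two subspaces whose exteriors have incompressible boundary and no ball components are isotopic if and only if they have the same knot spectrum.
\end{citingtheorem}

By tying local knots, one sees that a knot $K\subset M\subset S^3$ is transient precisely when $\Types_M(K)$ contains all knot types. Hence the theorem of Koda and Ozawa is the case $M'=S^3$. It extends to every closed manifold as follows.

\begin{citingtheorem}[Corollary \ref{cor:unknotted}]
A subspace $M$ of a closed, connected $3$-manifold $N$ is unknotted if and only if $\Types_M(K)=\Types_N(K)$ for every knot $K$ in $M$.
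\end{citingtheorem}

We also determine what transience alone detects in an arbitrary ambient manifold.

\begin{citingtheorem}[Theorem \ref{thm:transient}]
Let $P$ be a hull of a subspace $M$ of a connected $3$-manifold $N$. Then the knots in $M$ that are null-homotopic in $N$ are all transient if and only if $\pi_1(P)\to\pi_1(N)$ is injective. Every knot in $M$ is transient if and only if $P$ is simply connected.
\end{citingtheorem}

Homotopy classes of knots do not distinguish a subspace from its hull. In $S^3$, isotopy classes of knots recover the rest of the embedding, as Koda and Ozawa expected.

\begin{citingtheorem}[Theorem \ref{thm:isotopy}]
Two embeddings $f$, $g$ of a compact, connected $3$-manifold $M$ into $S^3$ are isotopic if and only if $f(K)$ and $g(K)$ are isotopic for every oriented knot $K$ in $M$.
\end{citingtheorem}

For self-homeomorphisms of closed, prime, oriented 3-manifolds, a statement of the same kind is due to Aceto-Bregman-Davis-Park-Ray \cite{ABDPR}.

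We take from \cite{KO16} the idea of combining characteristic compression bodies with knots that lie in no proper free factor of the fundamental group. In Section \ref{sec:filling} we find such knots in every non-trivial normal subgroup. Together with the facts on hulls in Section \ref{sec:hulls}, this gives Theorem \ref{thm:transient} in Section \ref{sec:transient}. In Section \ref{sec:skeleton} we construct, in any homotopy class of $M$, a knot that cannot be placed suitably in another subspace without bringing a whole 1-skeleton of $M$ with it. The device of inserting tangles at the vertices of a graph goes back to Bing \cite{Bin58} and Myers \cite{Mye82}. In Section \ref{sec:spectrum} we apply the construction to both $M$ and $M'$, and use Kneser-Haken finiteness to prove the main theorem. Section \ref{sec:isotopy} contains the proof of Theorem \ref{thm:isotopy}, and Section \ref{sec:remarks} some remarks and questions.

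\vspace{1em}

All manifolds and maps are piecewise linear. We use the Poincar\'e conjecture \cite{Per}, and refer to \cite{Hem76} for the standard facts on 3-manifolds.

\begin{notation}
The letter $N$ always stands for a connected 3-manifold. If $N$ is closed, it counts as a subspace of itself. We write $\Nbd(X)$ for a closed regular neighborhood of $X$, and $E(M)=N\setminus\Int M$ for the exterior of a subspace $M$. Knots are oriented and lie in the interior of the manifold under discussion. Isotopies in $N$ are ambient, with compact support in $\Int N$. Handlebodies may be non-orientable. A {\it compression disk} for a surface $F$ is an embedded disk $D$ such that $D\cap F=\partial D$ and $\partial D$ bounds no disk in $F$. If there is none, $F$ is {\it incompressible}. A 3-manifold is {\it irreducible} if each sphere in it bounds a ball.
\end{notation}

\section{Knots filling up a 3-manifold}
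\label{sec:filling}

If $G=A*B$, then $A$ is a {\it free factor} of $G$, and it is {\it proper} if $B\neq1$. As in Lyon \cite{Lyo80} and \cite{KO16}, an element {\it binds} $G$ if it lies in no proper free factor. We say that an element {\it strongly binds} $G$ if it is either a binding element of finite order or the cube of a binding element of infinite order. Both notions are invariant under conjugation, so they make sense for knots. Note that the identity strongly binds $G$ if and only if $G=1$.

We will use two classical theorems, see \cite{MKS76}. By the Kurosh subgroup theorem, if $A$ is a free factor of $G$ and $L$ is a subgroup of $G$, then $L\cap A$ is a free factor of $L$. By Grushko's theorem, rank is additive under free products. The next lemma is well known; compare Wicks \cite{Wic62}.

\begin{lemma}
\label{lem:commutator}
Let $A$ be a free factor of a group $G$, and let $x,y\in G$.
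\begin{enumerate}
\item If $1\neq x\in A$ and $[x,y]=1$, then $y\in A$.
\item If $1\neq[x,y]\in A$, then $x,y\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first assertion follows from the normal form in a free product. For the second, put $L=\langle x,y\rangle$ and write $L=(L\cap A)*C$. Suppose that $C\neq1$. Then $L\cap A$ is cyclic by Grushko's theorem. The retraction $L\to L\cap A$ fixes $[x,y]$, but it also kills $[x,y]$ because its image is abelian. This is a contradiction, so $L\subset A$.
\end{proof}

\begin{lemma}
\label{lem:normal}
Every non-trivial normal subgroup $H$ of a finitely generated group $G$ contains an element that binds $G$, and an element that strongly binds $G$.
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_n$ generate $G$, and choose $1\neq w_0\in H$. Define $w_i=[w_{i-1},g_i]$ if this commutator is non-trivial, and $w_i=w_{i-1}$ otherwise. Each $w_i$ is a non-trivial element of $H$. By Lemma \ref{lem:commutator}, a free factor that contains $w_i$ contains both $w_{i-1}$ and $g_i$. Hence a free factor that contains $w_n$ is all of $G$. Thus $w_n$ binds $G$, and $w_n$ or $w_n^3$ strongly binds $G$.
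\end{proof}

In particular, every compact, connected 3-manifold contains a knot that strongly binds its fundamental group. The following variant is needed only in Section \ref{sec:isotopy}.

\begin{lemma}
\label{lem:klein}
Let $G$ be a torsion-free group, and let $v,w\in G$. If $w$ binds $G$ and $u=wvw^{-1}v$ is non-trivial, then $u$ binds $G$.
\end{lemma}
\begin{proof}
Suppose that $u$ lies in a proper free factor $A$, and write $L=\langle v,w\rangle=(L\cap A)*C$. Since $u\neq 1$ and $w\notin A$, both factors are non-trivial, so both are infinite cyclic. Hence $L$ is free with basis $\{v,w\}$, and its quotient by the normal closure of $u$ is $(\Integer/n)*\Integer$ for some $n\geqslant1$. But this quotient is $\langle v,w\mid wvw^{-1}v\rangle$, the Klein bottle group, which is torsion-free and not cyclic. This is a contradiction.
\end{proof}

The geometric meaning of strong binding is as follows; compare \cite[Lemma 1.4]{KO16}.

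\begin{lemma}
\label{lem:filling}
Let $P$ be a compact, connected $3$-manifold, and let $K$ be a knot that strongly binds $\pi_1(P)$. Let $\Delta$ be a properly embedded disk or sphere that meets $K$ transversely in at most two points. Then $\Delta$ separates $P$, and one of its sides is simply connected. Moreover:
\begin{enumerate}
\item if $\Delta$ is a disk, then $\partial\Delta$ bounds a disk in $\partial P$;
\item if $\Delta\cap K=\emptyset$, then the side that does not contain $K$ is simply connected.
\end{enumerate}
\end{lemma}
\begin{proof}
The surface $\Delta$ is two-sided, and splits $\pi_1(P)$ as a free product or as an HNN extension over the trivial group. On the associated Bass-Serre tree \cite{Ser80}, the translation length of $[K]$ is at most $|\Delta\cap K|\leqslant2$. Suppose that $\Delta$ is non-separating, or that neither side is simply connected. Then all vertex stabilizers are proper free factors. A binding element $w$ therefore fixes no vertex, so it has infinite order and $w^3$ has translation length at least $3$. This contradicts the assumption on $K$.

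The boundary of a compact, simply connected 3-manifold consists of spheres, which gives (1). For (2), suppose that $K$ lies in a simply connected side. Then $[K]=1$, so $\pi_1(P)=1$ and both sides are simply connected.
\end{proof}

\section{Hulls of a subspace}
\label{sec:hulls}

A subspace $M'$ of $N$ is an {\it expansion} of a subspace $M$ if it is obtained from $M$ by successively attaching collars, 2-handles and 3-handles in $N$. Turning the handles upside down, we see that $E(M)$ is then obtained from $E(M')$ by attaching collars, 1-handles and 0-handles. In particular, a subspace $M$ of a closed manifold $N$ is unknotted if and only if $N$ is an expansion of $M$. Handle equivalence is the equivalence relation generated by isotopies and expansions.

\begin{lemma}
\label{lem:expansion}
Let $M'$ be an expansion of $M$. Then $\pi_1(M)\to\pi_1(M')$ is surjective, and $\Types_M(K)=\Types_{M'}(K)$ for every knot $K$ in $M$. Consequently $\Spec(M)=\Spec(M')$.
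\end{lemma}
\begin{proof}
It suffices to treat a single handle. The surjectivity and the inclusion $\Types_M(K)\subset\Types_{M'}(K)$ are clear. Let $J$ be a knot homotopic to $K$ in $M'$. By general position we can isotope $J$ off the cocore of the handle, and hence into $M$. In the case of a 3-handle, $J$ is now homotopic to $K$ in $M$.

Consider a 2-handle with attaching circle $\mu$, and take a base point on $J$. Then $K$ is represented in $\pi_1(M)$ by an element of the form $[J]\prod_i u_i\mu^{\pm1}u_i^{-1}$. It is therefore enough to show that $J$ is isotopic in $M'$ to a knot in $M$ representing $[J]u\mu^{\pm1}u^{-1}$, for any given $u$ and any given sign. Extend the core of the handle by a short annulus in a collar of $\partial M$ to a disk $D$ with $D\cap J=\emptyset$ and $\partial D\subset\Int M$. Join $J$ to $\partial D$ by an embedded arc in $\Int M$ that lies in the homotopy class prescribed by $u$ and has interior disjoint from $J\cup D$. Form the band sum of $J$ and $\partial D$ along this arc, with a half twist in the band if the sign requires it. The resulting knot represents the desired element, and it is isotopic to $J$ across the union of the band and $D$.
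\end{proof}

We call a subspace $P$ {\it saturated} if $\partial P$ is incompressible in $E(P)$ and no component of $E(P)$ is a ball. A {\it hull} of $M$ is a saturated expansion of $M$. Hulls always exist. Indeed, attaching a 2-handle along a compression disk in the exterior decreases $\sum_F(2-\chi(F))^2$, where $F$ runs over the boundary components. When no such disk is left, we fill in the complementary balls.

A {\it skeleton} of $M$ is a handlebody $V\subset\Int M$ of which $M$ is an expansion. A regular neighborhood of the 1-skeleton of a triangulation of $M$, pushed into $\Int M$, is an example.

\begin{lemma}
\label{lem:unique}
If a handlebody $V\subset S^3$ is a skeleton of two saturated subspaces $P$ and $P'$, then an isotopy of $S^3$ fixing $V$ carries $P$ to $P'$. Two subspaces of $S^3$ are handle equivalent if and only if their hulls are isotopic.
\end{lemma}
\begin{proof}
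By Alexander's theorem, $E(V)$ is irreducible, and neither $\partial P$ nor $\partial P'$ contains a sphere. Thus $P\setminus\Int V$ and $P'\setminus\Int V$ are compression bodies in $E(V)$, with exterior boundary $\partial V$, whose complements have incompressible boundary. Bonahon \cite[Theorem 2.1]{Bon83} proved that such a compression body in a compact, orientable, irreducible 3-manifold is unique up to isotopy. This gives the first assertion, and shows that the hull of a subspace of $S^3$ is unique up to isotopy. The second assertion follows, because a hull of an expansion of $M$ is a hull of $M$.
\end{proof}

\begin{lemma}
\label{lem:swap}
Let $P$ be a saturated subspace of $N$, and let $K\subset P$ be a knot that strongly binds $\pi_1(P)$. Let $\Delta\subset N$ be an embedded disk with $\partial\Delta\subset\partial P$ that is transverse to $\partial P$ and meets $K$ transversely in at most two points. Then $\partial\Delta$ bounds a disk in $\partial P$.
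\end{lemma}
\begin{proof}
Take a counterexample for which $\Int\Delta\cap\partial P$ has the fewest circles. Each of these circles bounds a subdisk of $\Delta$, and so by minimality it bounds a disk in $\partial P$. Suppose that there is such a circle, and take one whose disk $\delta\subset\partial P$ is innermost. Since $\partial\Delta$ bounds no disk in $\partial P$, it is disjoint from $\delta$. Replace the subdisk of $\Delta$ bounded by $\partial\delta$ with $\delta$, and push it off $\partial P$. This creates no intersection with $K$, so it gives a counterexample with fewer circles.

Therefore $\Delta$ is properly embedded in $P$ or in $E(P)$. The former contradicts Lemma \ref{lem:filling}, and the latter contradicts the assumption that $P$ is saturated.
\end{proof}

\section{Transient knots in a subspace of a 3-manifold}
\label{sec:transient}

\begin{theorem}
\label{thm:transient}
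Let $P$ be a hull of a subspace $M$ of a connected $3$-manifold $N$. Then the knots in $M$ that are null-homotopic in $N$ are all transient if and only if $\pi_1(P)\to\pi_1(N)$ is injective. Every knot in $M$ is transient if and only if $P$ is simply connected.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:expansion} we may assume that $M=P$. If $\pi_1(P)\to\pi_1(N)$ is injective, then a knot in $P$ that is null-homotopic in $N$ is homotopic in $P$ to the boundary of a small disk, so it is transient.

Suppose that the kernel is non-trivial. By Lemma \ref{lem:normal}, there is a knot $K$ in $P$ that is null-homotopic in $N$ and strongly binds $\pi_1(P)$. In particular, $K$ is not null-homotopic in $P$. Assume that a knot $K'$ homotopic to $K$ in $P$ bounds a disk $D$ in $N$, which we take transverse to $\partial P$. Each circle of $D\cap\partial P$ bounds a subdisk of $D$ disjoint from $K'$, and so bounds a disk in $\partial P$ by Lemma \ref{lem:swap}. Replacing the maximal such subdisks by the corresponding disks in $\partial P$, we get a null-homotopy of $K'$ in $P$. This is a contradiction, so $K$ is not transient.

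The second assertion follows from the first, since a transient knot is null-homotopic in $N$.
\end{proof}

The only simply connected, saturated subspace of $S^3$ is $S^3$ itself, so this already contains the theorem of Koda and Ozawa. The next corollary shows for which closed, orientable manifolds transience still characterizes unknottedness.

We will need the following theorem of Myers \cite[Theorem 1.1]{Mye93}. In a compact, connected, orientable 3-manifold without boundary spheres, every knot or properly embedded arc is homotopic, relative to its boundary, to an {\it excellent} one. The exterior of an excellent knot or arc is irreducible, has incompressible boundary, and contains no essential annulus or torus.

\begin{corollary}
\label{cor:dichotomy}
Let $N$ be closed and orientable, and consider the following condition on a subspace $M$:
\begin{enumerate}
\item[$(*)$] $\pi_1(M)\to\pi_1(N)$ is surjective, and every knot in $M$ that is null-homotopic in $N$ is transient.
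\end{enumerate}
Every unknotted subspace satisfies $(*)$. The converse holds for all subspaces of $N$ if and only if $N$ has no $S^2\times S^1$ summand.
\end{corollary}
\begin{proof}
Let $P$ be a hull of $M$. By Theorem \ref{thm:transient}, $(*)$ says that $\pi_1(P)\to\pi_1(N)$ is an isomorphism. If $M$ is unknotted, we may take $P=N$.

Suppose that $N$ has no $S^2\times S^1$ summand and that $(*)$ holds. Then each factor in the Grushko decomposition of $\pi_1(N)$ is the group of a closed, irreducible 3-manifold, so it is finite or has cohomological dimension $3$. Assume that a component of $\partial P$ has positive genus. The prime summand of $P$ containing it is aspherical, so its group is a non-trivial free factor of $\pi_1(N)$ of cohomological dimension at most $2$. This contradicts the uniqueness of the Grushko decomposition. Thus $\partial P$ consists of spheres. By van Kampen's theorem and the surjectivity, each component of $E(P)$ is simply connected and has connected boundary, so it is a ball. Since $P$ is saturated, $P=N$ and $M$ is unknotted.

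Finally, let $N=N'\#(S^2\times S^1)$. Take an excellent knot $J$ that generates $\pi_1(S^2\times S^1)$, and form the connected sum inside $\Nbd(J)$. Then $M=N'\#\Nbd(J)$ is saturated and $\pi_1(M)\to\pi_1(N)$ is an isomorphism. Hence $M$ satisfies $(*)$, although its exterior is not a handlebody.
\end{proof}

\section{Knots carrying a skeleton}
\label{sec:skeleton}

A {\it tangle} $(B,t)$ is a 3-ball $B$ with a pair $t$ of disjoint properly embedded arcs. It is {\it essential} if $\partial B\setminus t$ is incompressible in $B\setminus t$, and {\it free} if the exterior of $t$ in $B$ is a handlebody. Tangles with both properties are familiar from the study of tunnel numbers, see Kobayashi \cite{Kob94} and Morimoto \cite{Mor95}. We recall a short construction.

\begin{lemma}
\label{lem:tangle}
There exists an essential free tangle.
\end{lemma}
\begin{proof}
The $(3,4)$-torus knot $J$ has an unknotting tunnel $\tau$, and its bridge number is $3$ by Schubert \cite{Sch54}. Let $B=S^3\setminus\Int\Nbd(\tau)$ and $t=J\cap B$. The exterior of $t$ in $B$ is that of $J\cup\tau$ in $S^3$, so $(B,t)$ is free. A compression disk for $\partial B\setminus t$ would cut $B$ into two balls containing one arc each. The exteriors of these arcs would have free fundamental groups, so both arcs would be unknotted. Then $J$ would be a union of two trivial tangles and would have bridge number at most $2$. Hence $(B,t)$ is essential.
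\end{proof}

Let $M$ be a subspace of $N$, and let $K$ be a knot in $M$. We construct a knot $K^*$ and a handlebody $V$ in three steps.

\vspace{0.5em}
\noindent{\it Step 1: tunnels.}
Choose disjoint arcs $\tau_1,\ldots,\tau_k$ in $\Int M$ with $\tau_i\cap K=\partial\tau_i$ such that $\Nbd(K\cup\tau_1\cup\cdots\cup\tau_k)$ is a skeleton of $M$. To find them, start with the 1-skeleton of a triangulation in which $K$ is a subcomplex, and slide the other edges until their ends lie on $K$. The ball $\sigma_i=\Nbd(\tau_i)$ meets $K$ in two arcs, and $\Nbd(K\cup\bigcup_i\sigma_i)$ is again a skeleton of $M$.

\vspace{0.5em}
\noindent{\it Step 2: tetrahedra.}
Identify each $\sigma_i$ with a tetrahedron whose vertices $1,2,3,4$ are the points of $K\cap\partial\sigma_i$, labelled so that the arcs of $K\cap\sigma_i$ run from $1$ to $2$ and from $3$ to $4$. Let $\Gamma$ be the 4-valent graph formed by $K\setminus\bigcup_i\Int\sigma_i$ and the edges of the tetrahedra. Attaching 2-handles along the faces and 3-handles along the interiors of the tetrahedra, we see that $\Nbd(\Gamma)$ is a skeleton of $M$. In each $\sigma_i$, replace the two arcs of $K$ by the edge paths
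\[
1\to3\to2 \qquad\text{and}\qquad 3\to4\to1\to2\to4 .
\]
This gives a closed path $\omega$ that is homotopic to $K$ in $M$ and traverses each edge of $\Gamma$ exactly once.

\vspace{0.5em}
\noindent{\it Step 3: tangles.}
Take a small ball $B_v$ around each vertex $v$ of $\Gamma$, and put $S_v=\partial B_v$. The path $\omega$ passes through $B_v$ twice, and so divides the four points of $\Gamma\cap S_v$ into two pairs. Replace $\Gamma\cap B_v$ by an essential free tangle whose arcs join these pairs. The result is a knot $K^*$, homotopic to $K$ in $M$. Choose an arc $T_v\subset S_v$ passing through the four points of $K^*\cap S_v$, and set
\[
\Gamma^*=K^*\cup\bigcup_vT_v,\qquad V=\Nbd(\Gamma^*).
\]

The handlebody $V$ has positive genus and is a skeleton of $M$. Indeed, attaching 2-handles along the disks complementary to $T_v$ in $S_v$ turns $V$ into $\Nbd(K^*\cup\bigcup_vS_v)$. The parts of the balls $B_v$ still missing are handlebodies, since the tangles are free. Filling them in with 2- and 3-handles, we arrive at a regular neighborhood of $\Gamma$.

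Put $\Sigma=\bigcup_vS_v\setminus K^*$. The purpose of the tetrahedra is to make this surface incompressible.

\begin{lemma}
\label{lem:conway}
If no sphere in $N$ meets $K^*$ transversely in exactly one point, then $\Sigma$ is incompressible in $N\setminus K^*$.
\end{lemma}
\begin{proof}
Let $\delta$ be a compression disk with $\partial\delta\subset S_v$. Since the tangles are essential, $\delta$ lies outside the interiors of all the balls. Each of the two disks that $\partial\delta$ bounds in $S_v$ meets $K^*$, and forms a sphere together with $\delta$. By the hypothesis, each of them meets $K^*$ in exactly two points. Let $\delta'$ be one of these disks.

Three of the four points of $K^*\cap S_v$ lie on edges of the tetrahedron containing $v$. Among these three edges we can therefore find two of which exactly one meets $\delta'$. They belong to a common face. The boundary of this face is disjoint from $\delta$, so it meets the sphere $\delta\cup\delta'$ transversely in one point. This is impossible for a null-homotopic loop.
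\end{proof}

\begin{proposition}
\label{prop:engulf}
Let $K$ be a knot in a subspace $M$ of $N$. There exist a knot $K^*$ homotopic to $K$ in $M$, and a skeleton $V$ of $M$ of positive genus with $K^*\subset\Int V$, that have the following property. If $P$ is a saturated subspace of $N$ such that $K^*$ lies in $\Int P$ and strongly binds $\pi_1(P)$, then an isotopy of $N$ fixing $K^*$ moves $V$ into $\Int P$.
\end{proposition}
\begin{proof}
Take $K^*$ and $V$ as constructed above, and let $P$ be as in the statement. The class of $K^*$ in $\pi_1(N)$ is a cube or has finite order. Its algebraic intersection number with any sphere is thus divisible by $3$, and Lemma \ref{lem:conway} applies. By the loop theorem, each component of $\Sigma$ is $\pi_1$-injective in $N\setminus K^*$.

We may assume that $\partial P$ is transverse to the spheres $S_v$. Let $\gamma$ be a circle of $S_v\cap\partial P$. One of the disks that $\gamma$ bounds in $S_v$ meets $K^*$ at most twice, so $\gamma$ bounds a disk in $\partial P$ by Lemma \ref{lem:swap}. Hence $\gamma$ is null-homotopic in $N\setminus K^*$. It follows that $\gamma$ bounds a disk in $S_v\setminus K^*$.

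Thus $S_v\cap\partial P$ is contained in a union of disjoint disks in $S_v\setminus K^*$. An isotopy of $S_v$ fixing $K^*\cap S_v$ moves $T_v$ off these disks, and it extends to an isotopy of $N$ that fixes $K^*$ and is supported near $S_v$. After we do this for every $v$, the connected graph $\Gamma^*$ contains $K^*$ and misses $\partial P$. It therefore lies in $\Int P$, and we can shrink $V$ into $\Int P$.
\end{proof}

\section{The knot spectrum of a subspace}
\label{sec:spectrum}

We first define a complexity that is constant on each handle equivalence class.

Let $Y$ be a compact 3-manifold whose components are irreducible. Let $\mathcal F\subset\Int Y$ be a disjoint union of closed, two-sided, incompressible surfaces, none of which is a sphere. The components of $Y$ cut along $\mathcal F$ are called the {\it regions} of $\mathcal F$. We say that $\mathcal F$ is {\it admissible} if no region disjoint from $\partial Y$ is the product of a closed surface with an interval. By Kneser-Haken finiteness (see \cite[Section 1.2]{Hat}), the number of components of an admissible $\mathcal F$ is bounded. We denote its maximum by $\eta(Y)$.

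Now let $Y$ be any compact 3-manifold. Cut it along finitely many disjoint spheres in its interior and cap off the new boundary spheres, so as to obtain a manifold $Y^\circ$ with irreducible components. By the uniqueness of prime decompositions \cite[Chapter 3]{Hem76}, the components of $Y^\circ$ other than 3-spheres and 3-balls are determined by $Y$. Hence
\[
\kappa(Y)=\eta(Y^\circ)
\]
is well defined. It does not change when a sphere of $\partial Y$ is capped off.

\begin{lemma}
\label{lem:invariance}
If $N$ is compact and $M$, $M'$ are handle equivalent subspaces of $N$, then $\kappa(E(M))=\kappa(E(M'))$.
\end{lemma}
\begin{proof}
We have to show that $\kappa(Y)$ does not change when a 0-handle or a 1-handle $H$ is attached to $Y$. The first case is clear. In the second, $Y^\circ\cup H$ has irreducible components, so we may take $(Y\cup H)^\circ=Y^\circ\cup H$. By the usual innermost circle argument, a system of closed incompressible surfaces in $Y^\circ$ remains incompressible in $Y^\circ\cup H$, and any such system in $Y^\circ\cup H$ can be isotoped off $H$. The regions that are disjoint from the boundary are the same in both manifolds. Thus $\eta(Y^\circ\cup H)=\eta(Y^\circ)$.
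\end{proof}

\begin{proposition}
\label{prop:compare}
Let $P$ be a saturated subspace of a compact $N$. Let $V\subset\Int P$ be a handlebody of positive genus that contains a knot strongly binding $\pi_1(P)$. Then $\kappa(E(V))\geqslant\kappa(E(P))$. If equality holds, then $V$ is a skeleton of $P$.
\end{proposition}
\begin{proof}
Let $F$ be the union of the components of $\partial P$ that are not spheres. Let $X$ and $Z$ be obtained from $E(P)$ and $P\setminus\Int V$, respectively, by capping off the spheres of $\partial P$. Note that $Z$ is connected and $\partial Z=F\cup\partial V$. The surface $F$ is incompressible in $X^\circ$ because $P$ is saturated, and in $Z$ by Lemma \ref{lem:filling} (1). A sphere in $Z$ can be moved off the caps. By Lemma \ref{lem:filling} (2) it then cuts off from $P$ a simply connected piece disjoint from $V$, so it bounds a ball in $Z$ by the Poincar\'e conjecture. Thus $Z$ is irreducible.

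It follows that the components of $Y=X^\circ\cup_FZ$ are irreducible, and that a closed incompressible surface in the interior of $X^\circ$ or of $Z$ is incompressible in $Y$. Since $Y$ is obtained from $E(V)$ by cutting along spheres and capping off, we have
\[
\kappa(E(V))=\eta(Y),\qquad \kappa(E(P))=\eta(X^\circ).
\]

Let $\mathcal F$ be an admissible system in $X^\circ$ with $\eta(X^\circ)$ components. In $Y$, the regions that meet $F$ merge with $Z$ into a single region $R$, and the other regions are unchanged. As $R$ contains $\partial V\subset\partial Y$, the system $\mathcal F$ is admissible in $Y$. This proves the inequality.

We claim that $R$ is $Z$ with a collar attached along $F$. Let $F_0$ be a component of $F$, and let $R_0$ be the region of $\mathcal F$ in $X^\circ$ containing it. Adding to $\mathcal F$ a parallel copy of $F_0$ divides $R_0$ into a collar of $F_0$ and a copy of $R_0$. By maximality the new system is not admissible, so this copy of $R_0$ is a product disjoint from $\partial X^\circ$. Hence $R_0$ is a product between $F_0$ and a component of $\mathcal F$, which proves the claim.

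Now suppose that $\eta(Y)=\eta(X^\circ)$. Compress $\partial V$ in $Z$ as far as possible, and fill the resulting spheres with the balls they bound. We obtain a compression body $W\subset Z$ with exterior boundary $\partial V$, whose interior boundary $\partial_-W\subset\Int Z$ is incompressible in $Z$. Let $F'$ be a component of $\partial_-W$. The system $\mathcal F\cup F'$ has more than $\eta(Y)$ components, so it is not admissible in $Y$. Therefore $F'$ cuts off from $R$ a product that does not contain $\partial V$. By the claim, $F'$ is parallel in $Z$ to a component of $F$, on the side away from $W$. Since this holds for every $F'$, the manifold $Z$ is $W$ with collars attached. So $Z$ is built from a collar of $\partial V$ by attaching 2- and 3-handles.

It remains to remove the caps from $Z$. They can be isotoped into a collar of $\partial V$, and removing a ball from this collar amounts to attaching a 2-handle along an inessential curve. Thus $P$ is an expansion of $V$.
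\end{proof}

\begin{theorem}
\label{thm:main}
Let $M$ and $M'$ be subspaces of a connected $3$-manifold $N$. Then $\Spec(M)=\Spec(M')$ if and only if $M$ and $M'$ are handle equivalent.
\end{theorem}
\begin{proof}
The ``if'' part is Lemma \ref{lem:expansion}. For the converse, let $P$ and $P'$ be hulls of $M$ and $M'$. By the same lemma, $\Spec(P)=\Spec(P')$.

Choose a knot $J$ in $P$ that strongly binds $\pi_1(P)$. There is a knot $K$ in $P'$ with $\Types_{P'}(K)=\Types_P(J)$. Let $K^*$ and $V'$ be the knot and the skeleton given by Proposition \ref{prop:engulf} for $K\subset P'$. The knot type of $K^*$ belongs to $\Types_P(J)$. Hence there is a homeomorphism $h'$ of $N$, isotopic to the identity, such that $h'(K^*)$ lies in $\Int P$ and is homotopic to $J$ in $P$. Apply the proposition to the saturated subspace $h'^{-1}(P)$. We may then modify $h'$, without changing $h'(K^*)$, so that $h'(V')\subset\Int P$. Thus $h'(V')$ contains a knot that strongly binds $\pi_1(P)$.

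Symmetrically, there are a skeleton $V$ of $P$ of positive genus and a homeomorphism $h$ isotopic to the identity, such that $h(V)$ lies in $\Int P'$ and contains a knot that strongly binds $\pi_1(P')$.

Choose a compact, connected 3-submanifold $N_0$ of $N$ whose interior contains $P$, $P'$ and the supports of $h$ and $h'$. Both $P$ and $P'$ are saturated in $N_0$. Taking exteriors in $N_0$, we get from Lemma \ref{lem:invariance} and Proposition \ref{prop:compare} that
\[
\kappa(E(P'))=\kappa(E(h'(V')))\geqslant\kappa(E(P))=\kappa(E(h(V)))\geqslant\kappa(E(P')).
\]
So equality holds throughout, and $h'(V')$ is a skeleton of $P$ by Proposition \ref{prop:compare}. Since $V'$ is a skeleton of $P'$, the subspaces $P$ and $P'$ are handle equivalent, and so are $M$ and $M'$.
\end{proof}

Combining the theorem with Lemma \ref{lem:unique}, we obtain the following.

\begin{corollary}
\label{cor:sphere}
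Two subspaces of $S^3$ have the same knot spectrum if and only if their hulls are isotopic. In particular, two subspaces whose exteriors have incompressible boundary and no ball components are isotopic if and only if they have the same knot spectrum.
\end{corollary}

In the next statement we do not assume that $\pi_1(M)\to\pi_1(N)$ is surjective.

\begin{corollary}
\label{cor:unknotted}
A subspace $M$ of a closed, connected $3$-manifold $N$ is unknotted if and only if $\Types_M(K)=\Types_N(K)$ for every knot $K$ in $M$.
\end{corollary}
\begin{proof}
If $M$ is unknotted, then $N$ is an expansion of $M$ and Lemma \ref{lem:expansion} applies. Conversely, assume the condition. It then holds for a hull $P$ of $M$ as well. Take a knot $K$ in $P$ that strongly binds $\pi_1(P)$, and apply Proposition \ref{prop:engulf} to $K$ as a knot in the subspace $N$. As in the proof of Theorem \ref{thm:main}, the equality $\Types_N(K)=\Types_P(K)$ gives a skeleton $V$ of $N$ that lies in $\Int P$ and contains a knot strongly binding $\pi_1(P)$.

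By Lemma \ref{lem:filling} and since $P$ is saturated, $\partial P$ is incompressible in the handlebody $E(V)$. Hence each component of $\partial P$ is a sphere and bounds a ball in $E(V)$. Such a ball would be a component of $E(P)$. Therefore $\partial P=\emptyset$, so $P=N$ and $M$ is unknotted.
\end{proof}

\section{Knot isotopy in subspaces of the 3-sphere}
\label{sec:isotopy}

To recover an embedding and not only its hull, we remove from $M$ a piece $Z$ with incompressible boundary, of which $M$ is an expansion. The hull of what remains then records the position of $Z$.

\begin{theorem}
\label{thm:isotopy}
Two embeddings $f$, $g$ of a compact, connected $3$-manifold $M$ into $S^3$ are isotopic if and only if $f(K)$ and $g(K)$ are isotopic for every oriented knot $K$ in $M$.
\end{theorem}
\begin{proof}
The ``only if'' part is clear. For the converse it suffices to find an orientation-preserving homeomorphism $h$ of $S^3$ with $hf=g$. Considering a trefoil in a small ball, we see that $f$ and $g$ induce the same orientation on $M$.

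\vspace{0.5em}
\noindent{\it Step 1: the piece $Z$.}
By adding trivial 1-handles to a skeleton of $M$, we find a skeleton $U$ whose genus exceeds the total genus of $\partial M$. Let $Z$ be the exterior of an excellent arc in $U$. Then $\partial Z$ is connected and incompressible in $Z$, its genus is at least $2$, and $M$ is an expansion of $Z$. Johannson \cite[Proposition 27.1]{Joh79} proved that an orientable Haken manifold with incompressible boundary and without essential annuli and tori has a finite mapping class group. This applies to $Z$. A lattice is not a finite union of subgroups of smaller rank, so we can choose a non-zero class $\ell\in H^1(Z;\Integer)$ with the following property: every self-homeomorphism of $Z$ that fixes $\ell$ acts trivially on $H^1(Z;\Integer)$.

The manifold $Q=M\setminus\Int Z$ is connected. Let $P_f$ and $P_g$ be hulls of $f(Q)$ and $g(Q)$, obtained by attaching handles in $E(f(M))$ and $E(g(M))$ only. Then $f(Z)$ is a component of $E(P_f)$, and the boundaries of all other components have smaller genus than $\partial Z$. The same is true for $g$. The hypothesis implies that $\Spec(f(Q))=\Spec(g(Q))$. By Theorem \ref{thm:main} and Lemma \ref{lem:invariance},
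\begin{equation}
\label{eq:kappa}
\kappa(E(P_f))=\kappa(E(P_g)).
\end{equation}

\noindent{\it Step 2: a homotopy class that records $\ell$.}
Let $S$ be a properly embedded oriented surface in $Z$ dual to $\ell$. Choose $v\in\pi_1(Q)$ homologous to $\partial S$ in $Q$. By Lemmas \ref{lem:normal} and \ref{lem:expansion}, we can choose $w\in\pi_1(Q)$ whose image binds $\pi_1(P_g)$. Put $u=wvw^{-1}v$. A knot $K$ in $Q$ representing $u^3$ is homologous in $Q$ to $6\,\partial S$. With a suitable orientation of $S$, we thus have
\begin{equation}
\label{eq:link}
\lk(f(K),f(z))=\lk(g(K),g(z))=6\,\ell(z)
\end{equation}
for every 1-cycle $z$ in $\Int Z$. Since $\ell\neq0$, the image of $u$ in $\pi_1(P_g)$ has infinite order. The fundamental group of a subspace of $S^3$ is torsion-free \cite{Pap57}. By Lemma \ref{lem:klein} the image of $u$ binds $\pi_1(P_g)$, so the image of $u^3$ strongly binds it.

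\vspace{0.5em}
\noindent{\it Step 3: matching $Z$.}
Apply Proposition \ref{prop:engulf} to $f(K)\subset f(Q)$, and denote the resulting knot and skeleton by $f(K^*)$ and $f(V)$. By hypothesis there is an orientation-preserving homeomorphism $h$ of $S^3$ with $hf(K^*)=g(K^*)$ as oriented knots. All modifications of $h$ in the rest of this paragraph preserve this equality. By Proposition \ref{prop:engulf}, we may assume that $hf(V)\subset\Int P_g$. By (\ref{eq:kappa}), Lemma \ref{lem:invariance} and Proposition \ref{prop:compare}, $hf(V)$ is a skeleton of $P_g$. It is also a skeleton of $h(P_f)$, so by Lemma \ref{lem:unique} we may assume that $h(P_f)=P_g$. Comparing the genera of the boundary components, we get $hf(Z)=g(Z)$.

Consider the orientation-preserving homeomorphism $\varphi=g^{-1}hf|_Z$ of $Z$. Applying (\ref{eq:link}) to $K^*$, we find
\[
6\,\ell(z)=\lk(hf(K^*),hf(z))=\lk(g(K^*),g(\varphi(z)))=6\,\ell(\varphi(z)).
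\]
By the choice of $\ell$, the map $\varphi$ acts trivially on $H^1(Z;\Integer)$. By duality it acts trivially on the outer terms of the exact sequence
\[
H_2(Z,\partial Z;\Rational)\to H_1(\partial Z;\Rational)\to H_1(Z;\Rational).
\]
Its action on the middle term is therefore unipotent. This action also has finite order, so it is trivial. A mapping class of finite order of a closed, oriented surface of genus at least $2$ is trivial if it acts trivially on homology \cite[Theorem 6.8]{FM12}. Hence $\varphi|_{\partial Z}$ is isotopic to the identity. After an isotopy of $h$ we have $hf=g$ on $\partial Z$. Redefining $h$ on $f(Z)$ to be $gf^{-1}$, we obtain $hf=g$ on $Z$.

\vspace{0.5em}
\noindent{\it Step 4: matching the handles.}
Build $M$ from $Z$ by attaching collars, 2-handles and 3-handles, one at a time. Suppose that $hf=g$ on an intermediate stage $M_1$. The components of $E(g(M_1))$ are irreducible because $M_1$ is connected. So two properly embedded disks in $E(g(M_1))$ with the same boundary are isotopic relative to the boundary. If the next piece is a 2-handle, its embeddings $hf$ and $g$ are therefore related by an isotopy fixing $g(M_1)$. For a collar this follows from the uniqueness of collars. For a 3-handle the two images coincide, and we redefine $h$ there. By induction we reach $hf=g$ on $M$.
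\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

\begin{enumerate}
\item
Transience alone cannot classify subspaces. Let $M\subset S^3$ be a regular neighborhood of a non-trivial knot. A knot in $M$ of winding number zero is null-homotopic in $M$, and hence transient. Every other knot in $M$ has the incompressible torus $\partial M$ in its complement. So all knotted solid tori have the same transient homotopy classes, whereas Corollary \ref{cor:sphere} distinguishes them by their spectra.

\vspace{1em}

\item
The proof of Theorem \ref{thm:main} uses only one member of each spectrum. It shows that if $P$ and $P'$ are saturated, $J$ and $J'$ strongly bind $\pi_1(P)$ and $\pi_1(P')$, and $\Types_P(J)=\Types_{P'}(J')$, then $P$ and $P'$ are handle equivalent. Thus a saturated subspace of $S^3$ is determined up to isotopy by the knot types in any one strongly binding homotopy class.

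\vspace{1em}

\item
Theorem \ref{thm:isotopy} is proved only for $S^3$. Its proof uses linking numbers, the irreducibility of exteriors, and the triviality of the mapping class group of $S^3$. For $M=N$ closed, prime and oriented, the analogous statement about orientation-preserving maps is the theorem of \cite{ABDPR} mentioned in the Introduction.
\begin{question}
Does Theorem \ref{thm:isotopy} hold for embeddings into an arbitrary 3-manifold?
\end{question}

\vspace{1em}

\item
Theorem \ref{thm:transient} tells when all knots are transient, and its proof gives explicit non-transient knots otherwise. It does not decide the transience of an individual knot; compare \cite[Problem 1]{KO16}.
\begin{problem}
Find an algorithm that decides whether a given knot in a given subspace of $S^3$ is transient.
\end{problem}
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABDPR}
P. Aceto, C. Bregman, C. W. Davis, J. Park and A. Ray, Isotopy and equivalence of knots in 3-manifolds, arXiv:2007.05796.

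\bibitem{Bin58}
R. H. Bing, Necessary and sufficient conditions that a 3-manifold be $S^3$, Ann. of Math. (2) {\bf 68} (1958), 17--37.

\bibitem{Bon83}
F. Bonahon, Cobordism of automorphisms of surfaces, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 16} (1983), 237--270.

\bibitem{Eil49}
S. Eilenberg, On the problems of topology, Ann. of Math. (2) {\bf 50} (1949), 247--260.

\bibitem{ES23}
M. Eudave-Mu\~noz and J. C. Segura-Aguilar, On the transient number of a knot, arXiv:2307.14622.

\bibitem{FM12}
B. Farb and D. Margalit, {\it A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HT89}
J. Hass and A. Thompson, A necessary and sufficient condition for a 3-manifold to have Heegaard genus one, Proc. Amer. Math. Soc. {\bf 107} (1989), 1107--1110.

\bibitem{Hat}
A. Hatcher, {\it Notes on basic 3-manifold topology}, available from the author's web page.

\bibitem{Hem76}
J. Hempel, {\it 3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

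\bibitem{Joh79}
K. Johannson, {\it Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer, 1979.

\bibitem{Kob94}
T. Kobayashi, A construction of arbitrarily high degeneration of tunnel numbers of knots under connected sum, J. Knot Theory Ramifications {\bf 3} (1994), 179--186.

\bibitem{KN94}
T. Kobayashi and H. Nishi, A necessary and sufficient condition for a 3-manifold to have genus $g$ Heegaard splitting (a proof of Hass-Thompson conjecture), Osaka J. Math. {\bf 31} (1994), 109--136.

\bibitem{KO16}
Y. Koda and M. Ozawa, Knot homotopy in subspaces of the 3-sphere, Pacific J. Math. {\bf 282} (2016), 389--414. Statement numbers refer to arXiv:1502.04852.

\bibitem{Let12}
D. Letscher, On persistent homotopy, knotted complexes and the Alexander module, Proceedings of the 3rd Innovations in Theoretical Computer Science Conference, ACM, 2012, 428--441.

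\bibitem{Lyo80}
H. C. Lyon, Incompressible surfaces in the boundary of a handlebody---an algorithm, Canad. J. Math. {\bf 32} (1980), 590--595.

\bibitem{MKS76}
W. Magnus, A. Karrass and D. Solitar, {\it Combinatorial group theory}, 2nd ed., Dover, 1976.

\bibitem{Mor95}
K. Morimoto, There are knots whose tunnel numbers go down under connected sum, Proc. Amer. Math. Soc. {\bf 123} (1995), 3527--3532.

\bibitem{Mye82}
R. Myers, Simple knots in compact, orientable 3-manifolds, Trans. Amer. Math. Soc. {\bf 273} (1982), 75--91.

\bibitem{Mye93}
R. Myers, Excellent 1-manifolds in compact 3-manifolds, Topology Appl. {\bf 49} (1993), 115--127.

\bibitem{Nak12}
K. Nakamura, Fox reimbedding and Bing submanifolds, arXiv:1202.4062.

\bibitem{Pap57}
C. D. Papakyriakopoulos, On Dehn's lemma and the asphericity of knots, Ann. of Math. (2) {\bf 66} (1957), 1--26.

\bibitem{Per}
G. Perelman, arXiv:math/0211159, arXiv:math/0303109 and arXiv:math/0307245.

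\bibitem{Sch54}
H. Schubert, \"Uber eine numerische Knoteninvariante, Math. Z. {\bf 61} (1954), 245--288.

\bibitem{Ser80}
J.-P. Serre, {\it Trees}, Springer, 1980.

\bibitem{Wic62}
M. J. Wicks, Commutators in free products, J. London Math. Soc. {\bf 37} (1962), 433--444.

\end{thebibliography}

\end{document}
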